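\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionE}{Assumption (E)}
\newcommand{\E}{\mathbb E}\newcommand{\Pp}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}\newcommand{\fe}{\mathfrak e}
\newcommand{\dK}{d_{\mathrm{Kol}}}\newcommand{\dW}{d_{\mathrm W}}
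\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\inj}{inj}\DeclareMathOperator{\dist}{dist}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}

\title[Local limits and critical points on hypergraph expanders]{Local limit theorems and critical points for ferromagnetic exponential families on hypergraph expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a local limit theorem, with relative error $O(1/N)$, for the number of occupied sites in ferromagnetic exponential families on $\{0,1\}^N$ with interactions of any fixed order. The interaction hypergraph need only be nearly regular, with small codegrees and a spectral gap. The law is governed by a smooth effective potential close to the mean-field one. In the uniqueness regime and in a neighborhood of its critical boundary, the degree may stay bounded as $N\to\infty$. When the degree exceeds a large multiple of $\log N$, every ferromagnetic parameter is allowed. Near each quartic mean-field critical point we find a true critical point, where the fluctuations have order $N^{3/4}$ and a quartic law with error $O(N^{-1/4})$. The results apply to exponential random hypergraphs, to the edge--triangle model on two-dimensional expanders of bounded degree, and to random sets weighted by arithmetic progressions. The key step bounds any fixed number of parameter derivatives of the stationary law of a sweep dynamics, assuming only that its mean-field iteration eventually contracts in $L^q$.
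\end{abstract}
\maketitle
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}
An exponential random graph model weights a graph by the exponential of a polynomial in its edge indicators. On the complete graph with nonnegative interactions, Chatterjee and Diaconis~\cite{CD} expressed the limiting free energy as the maximum of a function of one variable. Radin and Yin~\cite{RY} showed that the resulting phase diagram can contain a first-order curve ending at a critical point. Away from criticality, the edge count satisfies central limit theorems~\cite{BCM,FLSZ,LLL,MW,Win}.

The critical point is more delicate. Mukherjee and Xu~\cite{MX} found a quartic limit for the two-star model. Liu, Shao, Shi and Xu~\cite{LSSX} treated the edge--triangle model, and Miao and Zhao~\cite{MZ} treated general interaction graphs and all even critical orders. The last two papers show that the mean-field critical parameters typically give a Gaussian limit. The non-Gaussian law appears only after a shift of order $1/n$, which they compute. Both arguments condition on all but finitely many rows of the adjacency matrix and use the symmetry of the complete graph.

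These results raise the question of whether the critical behavior belongs to dense graphs or to weak ferromagnetic interactions in general. Suppose that each of $N$ variables takes part in $\Delta$ interactions. The critical point is expected to move by about $1/\Delta$, whereas the critical window has sides $N^{-1/2}$ and $N^{-3/4}$. For $\Delta=N^{o(1)}$, no finite number of correction terms can be expected to locate the window. For pair interactions, Deb and Mukherjee~\cite{DM} proved the Curie--Weiss critical law on regular graphs with a spectral gap and degree $\Delta\gg\sqrt N\log N$. Prodromidis and Sly~\cite{PS} treated the zero-field Ising model on sparse random graphs, where the critical point is known explicitly. For higher-order interactions there are laws of large numbers~\cite{BDM}, and there are limit laws when the Hamiltonian depends only on the magnetization~\cite{CR}. We know of no earlier critical limit law for such interactions on a general hypergraph.

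We show that the mean-field description becomes exact once its potential is replaced by a nearby smooth function. Let $S$ be the number of occupied sites. Theorem~\ref{thm:main} gives
\[
 \Pp_{\beta,h}(S=k)\ \propto\ \{1+O(N^{-1})\}\exp\{hk+NF(\beta,k/N)\},
\]
where any prescribed number of derivatives of $F$ are close to their mean-field values, uniformly in $N$. No symmetry or girth condition is imposed, and the spectral gap may be any positive constant. Since a quartic critical point is stable under small smooth perturbations, the model has a true critical point, even when $\Delta$ is a large constant (Corollary~\ref{cor:critical}). The same formula gives sharp partition function asymptotics and the weights of coexisting phases (Corollary~\ref{cor:phases}).

The proof has three parts. First, we add a quadratic penalty in $S$, as in the generalized canonical ensemble of~\cite{CETT}. This removes the critical direction without changing the law given $S$. The penalized model need not satisfy Dobrushin's condition, but its mean-field iteration eventually contracts in $L^q$. Second, we represent parameter derivatives of the dynamics by random tensors carried along one trajectory. At first order this is a discrete relative of the Helffer--Sj\"ostrand representation~\cite{HS}. At higher orders we pass to logarithmic coordinates, in which every order obeys the same contracting linear recursion up to controlled errors. Uniform-in-time cumulant bounds for exchangeable mean-field diffusions were obtained by other means in~\cite{BD}. Third, a complex-analytic argument turns the derivative bounds into a local limit theorem.

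When metastable states are present, we also truncate the updates, following the auxiliary kernels of~\cite{MZ}. The required localization comes from conditioning on a random set of coordinates, an idea used for mean-field bounds in~\cite{JKR,KS}, together with a thinning argument.

Section~\ref{sec:main} states the results, and Section~\ref{sec:local} proves localization. Section~\ref{sec:sweep} studies the dynamics and its tangent flow. Section~\ref{sec:response} contains the derivative bounds, and Section~\ref{sec:proofs} completes the proofs.

\section{Model and main results}\label{sec:main}
\subsection{The model and the interaction hypergraph}
Let $V=[N]$ and fix $r\ge2$. For $x\in\{0,1\}^V$ write $x_e=\prod_{i\in e}x_i$ and $S(x)=\sum_ix_i$. Given weights $J_e\ge0$ on the sets $e\subseteq V$ with $2\le|e|\le r$, put
\[
 H(x)=\sum_eJ_ex_e,\qquad
 \Pp_{\beta,h}(x)=\frac{e^{\beta H(x)+hS(x)}}{Z(\beta,h)},\qquad
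 Z_\beta(k)=\sum_{S(x)=k}e^{\beta H(x)}.
\]
The codegrees are $M_{ij}=\sum_{e\supseteq\{i,j\}}J_e$ for $i\ne j$, with $M_{ii}=0$. Fix a nonzero polynomial $B(u)=\sum_{l=2}^rb_lu^l$ with $b_l\ge0$, and a constant $\gamma>0$. A bar over a vector denotes the average of its coordinates.

\begin{assumptionE}
The following hold with a parameter $\eps>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bigl|\sum_{e\ni i,\,|e|=l}J_e-lb_l\bigr|\le\eps$ for all $i\in V$ and $2\le l\le r$.
\item $M_{ij}\le\eps$ for all $i,j$.
\item $\cE(v):=\sum_{i<j}M_{ij}(v_i-v_j)^2\ge\gamma\sum_i(v_i-\bar v)^2$ for all $v\in\R^V$.
\end{enumerate}
\end{assumptionE}

For a $\Delta$-regular linear hypergraph with equal weights, $\eps$ has order $1/\Delta$. Fix $h_*\in\R$ and define
\[
 I(u)=u\log u+(1-u)\log(1-u),\qquad \Phi(u)=h_*u+B(u)-I(u).
\]
The set $\cP$ of global maximizers of $\Phi$ is a finite subset of $(0,1)$. Write $\cP_\delta=\{u:\dist(u,\cP)\le\delta\}$.

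\subsection{The effective potential}
\begin{theorem}\label{thm:main}
Fix $r,B,h_*,\gamma$ and an integer $\ell\ge0$. For every sufficiently small $\delta>0$ there are $\eps_0,c,C>0$ and $\delta'\in(0,\delta)$ with the following property. Suppose that \textup{(E)} holds with $\eps\le\eps_0$, and that at least one of the following holds:
\begin{enumerate}
\item[\textup{(U)}] $\Phi'$ has only one zero in $(0,1)$;
\item[\textup{(L)}] $\max_{i,j}M_{ij}\le\eps_0/\log N$.
\end{enumerate}
Then there is a smooth function $F$ on $[1-\delta,1+\delta]\times\cP_\delta$, depending on $H$, such that
\begin{gather}
 \bigl\|F(\beta,u)-\{\beta B(u)-I(u)\}\bigr\|_{C^\ell}\le C\eps^{1/4},\label{eq:close}\\
 \bigl|\log Z_\beta(k)-NF(\beta,k/N)+\tfrac12\log N\bigr|\le C/N\label{eq:canonical}
\end{gather}
whenever $(\beta,k/N)$ lies in its domain. Moreover, for $|\beta-1|,|h-h_*|\le\delta'$,
\begin{equation}\label{eq:macro}
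 \Pp_{\beta,h}(S/N\notin\cP_\delta)\le e^{-cN}.
\end{equation}
Consequently, with $\Phi_N(u)=hu+F(\beta,u)$, uniformly for $k/N\in\cP_\delta$,
\begin{equation}\label{eq:llt}
 \Pp_{\beta,h}(S=k)=\{1+O(N^{-1})\}\frac{e^{N\Phi_N(k/N)}}{\sum_{j/N\in\cP_\delta}e^{N\Phi_N(j/N)}}.
\end{equation}
\end{theorem}

Under (U), there is no relation between $\eps$ and $N$. The zero of $\Phi'$ may be degenerate of any order, so (U) covers the high-temperature region and the critical points on its boundary. The conclusion then holds on a full neighborhood of such a point.

\subsection{Corollaries}
We assume the hypotheses of Theorem~\ref{thm:main} with $\ell=6$, decrease $\delta,\delta',\eps_0$ if necessary, and take $|\beta-1|,|h-h_*|\le\delta'$. Let $G$ be standard normal. The Kolmogorov and Wasserstein distances are denoted by $\dK$ and $\dW$.

\begin{corollary}\label{cor:phases}
Suppose that $\Phi''(p)<0$ for every $p\in\cP$. Then $\Phi_N$ has a unique maximizer $p_N$ in each interval $[p-\delta,p+\delta]$. With $\lambda_p=-\Phi_N''(p_N)$,
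\[
 Z(\beta,h)=\{1+O(N^{-1})\}\sum_{p\in\cP}\sqrt{2\pi/\lambda_p}\;e^{N\Phi_N(p_N)}.
\]
Up to a factor $1+O(N^{-1})$, the probabilities of these intervals are proportional to the summands. Given $|S/N-p|\le\delta$, the variable $\sqrt{N\lambda_p}\,(S/N-p_N)$ is within $CN^{-1/2}$ of $G$ in $\dK$.
\end{corollary}

\begin{corollary}\label{cor:critical}
Suppose that $\cP=\{p\}$, $\Phi''(p)=0$ and $\Phi^{(4)}(p)<0$. Then $\partial_u^2F=\partial_u^3F=0$ at exactly one point $(\beta_c,p_c)$, which lies within $C\eps^{1/4}$ of $(1,p)$. Evaluated at this point,
\[
 \alpha_2:=\partial_\beta\partial_u^2F=B''(p)+O(\eps^{1/4}),\qquad
 \alpha_4:=-\partial_u^4F=-\Phi^{(4)}(p)+O(\eps^{1/4}).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\beta=\beta_c+aN^{-1/2}$ and $h=-\partial_uF(\beta,p_c)+bN^{-3/4}$, with $|a|,|b|\le L$. Put $W=N^{1/4}(S/N-p_c)$, and let $Y$ have density proportional to $\exp\{bw+a\alpha_2w^2/2-\alpha_4w^4/24\}$. Then
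\[
 \dK(W,Y)+\dW(W,Y)+|N^{-3/2}\Var S-\Var Y|\le C_LN^{-1/4}.
\]
\item If $\beta<\beta_c$, then $\Phi_N$ has a unique maximizer $p_N$, with $\lambda:=-\Phi_N''(p_N)\ge c(\beta_c-\beta)$, and
\[
 \dK\bigl(\sqrt{N\lambda}\,(S/N-p_N),G\bigr)\le C/(\lambda\sqrt N).
\]
\item If $0<\beta-\beta_c\le c$, there is a field $h$ for which $\Phi_N$ has exactly two global maximizers. Their distance has order $(\beta-\beta_c)^{1/2}$, and $-\Phi_N''$ has order $\beta-\beta_c$ at both.
\end{enumerate}
\end{corollary}

For a monomial $B(u)=bu^l$, the function $\Phi$ is strictly concave when $b\le l^{l-1}/(l-1)^l$, so (U) holds for every $h_*$. Corollary~\ref{cor:critical} applies at
\begin{equation}\label{eq:monomial}
 b=\frac{l^{l-1}}{(l-1)^l},\qquad h_*=\log(l-1)-\frac l{l-1},\qquad p=\frac{l-1}l.
\end{equation}

\subsection{Examples}
\begin{proposition}\label{prop:examples}
Assumption \textup{(E)} holds in the following cases.
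\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Exponential random hypergraphs.} Let $V$ be the set of $d$-subsets of $[n]$, where $d\ge2$. Fix finitely many $d$-uniform hypergraphs $F_a$, with $v_a$ vertices and $e_a\ge2$ edges, and constants $c_a>0$. Let $\inj$ count injective homomorphisms, and put $H(x)=\sum_ac_an^{d-v_a}\inj(F_a,x)/d!$. Then $B(u)=\sum_ac_au^{e_a}$ and $\eps=O(1/n)$.
\item \emph{The edge--triangle model on a host.} Let $V$ be the edge set of a two-dimensional simplicial complex in which each edge lies in $(1\pm\eps')\Delta$ triangles, with $\eps'\le1/2$. Suppose that simple random walk on the $1$-skeleton, and on each vertex link, has spectral gap at least $\gamma_0$. Let $H(x)$ be $3b/\Delta$ times the number of triangles with all edges occupied. Then $B(u)=bu^3$, $\eps=O(\eps'+1/\Delta)$, and $\gamma$ depends only on $b,\gamma_0$.
\item \emph{Arithmetic progressions.} Let $V=\mathbb Z_N$ with $N$ prime, and put $H(x)=bN^{-1}\sum_a\sum_{d\ne0}\prod_{j=0}^{l-1}x_{a+jd}$. Then $B(u)=bu^l$ and $\eps=O(1/N)$.
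\end{enumerate}
\end{proposition}

In (a) and (c), condition (L) holds for large $N$, so all ferromagnetic parameters are covered. Case (b) includes the two-dimensional Ramanujan complexes of~\cite{LSV} for every sufficiently large fixed $\Delta$. By \eqref{eq:monomial} with $l=3$, the edge--triangle model on these hosts has a critical point with quartic fluctuations.

\begin{remark}\label{rem:scope}
For $d=2$, case (a) is the model of~\cite{MZ}, and $N^{-1/4}\asymp n^{-1/2}$ is the rate obtained there at a quartic point. In that setting~\cite{LSSX,MZ} locate the critical window explicitly; we do not reproduce their formulas. Some connectivity assumption is necessary in Corollary~\ref{cor:critical}, as two independent copies of a critical system show. We do not know whether (L) can be dropped when (U) fails.
\end{remark}

\section{Localization of the conditional probabilities}\label{sec:local}
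\subsection{Notation and penalized measures}
Constants $c,C$ may depend on $r,B,h_*,\gamma$ and on auxiliary parameters already fixed, but not on $N$, $\eps$ or $H$. The row sums of $M$ are bounded above and below, so $\max M_{ij}\ge c/N$ and $N\ge c/\eps$. Thus any lower bound on $N$ is a condition on $\eps_0$. Put
\[
 A_{ij}=M_{ij}+N^{-1}\quad(i\ne j),\qquad A_{ii}=0,\qquad
 \eps_*=\max A_{ij}\le C\max M_{ij}\le C\eps .
\]
The matrix $A$ is symmetric and has bounded row sums. Write $\sigma(y)=e^y/(1+e^y)$. Let $\nabla_jf$ be the value of $f$ at $x_j=1$ minus its value at $x_j=0$, and put $\nabla_E=\prod_{j\in E}\nabla_j$. Hamiltonians are extended multilinearly to $[0,1]^V$.

For $K\in(0,1]$, $a\in[0,1]$, and $\theta=(\beta,t)$ in $\Theta=\{|\beta-1|,|t|\le\delta_1\}$, define
\begin{equation}\label{eq:penalized}
 \cH=\beta H+(h_*+t)S-\frac K{2N}(S-Na)^2,\qquad L_i=\nabla_i\cH .
\end{equation}
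Here $\delta_1\le1/2$ will be small. Explicitly,
\[
 L_i(x)=\beta\partial_iH(x)+h_*+t-K\Bigl\{N^{-1}\Bigl(\tfrac12+\sum_{j\ne i}x_j\Bigr)-a\Bigr\},
 \qquad|\partial_jL_i|\le CA_{ij}.
\]
Let $\mu_\theta\propto e^{\cH}$ be the Gibbs measure and $X\sim\mu_\theta$. The conditional probabilities $y_i=\sigma(L_i(X))$ lie in a fixed interval $[c_*,1-c_*]$, which we take to contain $\cP$ in its interior.

The following inequality refines the H\"older bound used in~\cite{CD}.

\begin{lemma}\label{lem:young}
For $u\in[c_*,1]$ and $m\in[c_*,1]^V$,
\begin{equation}\label{eq:young}
 H(m)-H(u\one)\le\sum_i\{B(m_i)-B(u)\}+C\eps\sum_i|m_i-u|-c\,\cE(m).
\end{equation}
\end{lemma}
\begin{proof}
If $|e|=l$, then $m_e$ is at most the average of $(m_im_j)^{l/2}$ over pairs in $e$. Hence
$m_e\le l^{-1}\sum_{i\in e}m_i^l-c\sum_{\{i,j\}\subseteq e}(m_i-m_j)^2$.
Subtract $u^l$, multiply by $J_e$, sum, and use (E)(i).
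\end{proof}

\subsection{Conditioning on a random set}
Let $\Lambda$ contain each site independently with probability $\alpha\in(0,1/2)$, independently of $X$. Let $\cG$ be generated by $\Lambda$ and $X_\Lambda$. Fix $p\in\cP$. Put $m_i=\E[X_i\mid\cG]$ for $i\notin\Lambda$ and $m_i=p$ for $i\in\Lambda$. Write $\Ent_\cG(X)$ for the entropy of the conditional law.

\begin{lemma}\label{lem:pin}
There are $\cG$-measurable $\hat y_i\in[0,1]$ such that, for $\zeta>0$,
\begin{equation}\label{eq:pin-tail}
 \Pp(|y_i-\hat y_i|>\zeta)\le2e^{-c_\alpha\zeta^2/\eps_*}.
\end{equation}
Put $\zeta_i=\E[|y_i-\hat y_i|\mid\cG]$. If $e\cap\Lambda=\varnothing$, then
\begin{equation}\label{eq:pin-product}
 \bigl|\E[X_e\mid\cG]-m_e\bigr|\le2\sum_{i\in e}\zeta_i .
\end{equation}
Moreover, with $C$ independent of $\alpha$ and $K$,
\begin{equation}\label{eq:pin-energy}
 \E[\cH\mid\cG]+\Ent_\cG(X)\le N\Psi_a(m)+C\Bigl\{|\Lambda|+\sum_i\zeta_i+(\delta_1+\eps)N\Bigr\},
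\end{equation}
where
\[
 \Psi_a(m)=N^{-1}\sum_i\{\Phi(m_i)-c\gamma(m_i-\bar m)^2\}-\tfrac K2(\bar m-a)^2 .
\]
\end{lemma}
\begin{proof}
Let $\hat L_i$ be $L_i$ evaluated at the vector $(X_j\one_{\{j\in\Lambda\}}/\alpha)_j$, and put $\hat y_i=\sigma(\hat L_i)$. Given $X$, the mean of $\hat L_i$ is $L_i(X)$. Changing whether $j\in\Lambda$ changes $\hat L_i$ by at most $C_\alpha A_{ij}$. Since $\sum_jA_{ij}^2\le C\eps_*$, the bounded differences inequality gives \eqref{eq:pin-tail}.

For $i\in e\setminus\Lambda$ we have $\E[X_e\mid\cG]=\E[y_iX_{e\setminus i}\mid\cG]$ and $|m_i-\hat y_i|\le\zeta_i$. Induction on $|e|$ gives \eqref{eq:pin-product}. The sets meeting $\Lambda$ have total weight at most $C|\Lambda|$, so $\E[H\mid\cG]\le H(m)+C|\Lambda|+C\sum_i\zeta_i$. Now apply \eqref{eq:young} and (E)(iii), Jensen's inequality for the penalty, and $\Ent_\cG(X)\le-\sum_iI(m_i)$.
\end{proof}

We will use a consequence of the form of $\Psi_a$. If $\Psi_a(m)\ge\max\Phi-\varrho$, then
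\begin{equation}\label{eq:near-max}
 N^{-1}\sum_i(m_i-a)^2\le C_K\varrho,\qquad \Phi(a)\ge\max\Phi-o(1)\quad(\varrho\to0).
\end{equation}

\begin{proposition}\label{prop:macro}
Assume \textup{(E)}. For every $\delta>0$, \eqref{eq:macro} holds if $\delta'$ and $\eps$ are sufficiently small.
\end{proposition}
\begin{proof}
Take $K=1$, $t=h-h_*$, $\delta_1=\delta'$, and $a=k/N\notin\cP_\delta$. By \eqref{eq:near-max}, $\sup_m\Psi_a(m)\le\max\Phi-c$ with $c=c(\delta)>0$. The logarithm of $\sum_xe^{\cH(x)}$ equals $\E\cH+\Ent X$, and $\Ent X\le\alpha N+\E\Ent_\cG(X)$. Equations \eqref{eq:pin-tail} and \eqref{eq:pin-energy} give
\[
 N^{-1}\log\{e^{hk}Z_\beta(k)\}\le N^{-1}\log\sum_xe^{\cH(x)}
 \le\max\Phi-c+C(\alpha+\delta'+\eps)+C_\alpha\sqrt\eps .
\]
The Gibbs variational principle, tested with independent Bernoulli$(p)$ variables, gives $N^{-1}\log Z(\beta,h)\ge\max\Phi-C(\delta'+\eps)$. Choose $\alpha$, then $\delta'$ and $\eps$, and sum over $k$.
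\end{proof}

\subsection{Exclusion of droplets}
From now on $a=p\in\cP$.

\begin{proposition}\label{prop:droplet}
For every sufficiently small $\eta>0$ there are $K\in(0,1]$ and $c,C>0$ such that, when $\delta_1$ and $\eps$ are sufficiently small,
\begin{equation}\label{eq:droplet}
 \mu_\theta(|y_i-p|>2\eta)\le CNe^{-c/\eps_*}\qquad(i\in V,\ \theta\in\Theta).
\end{equation}
\end{proposition}
\begin{proof}
The parameters are chosen in the order $\eta$, $K$, $\alpha$, and then $\delta_1,\eps$. Call $(\Lambda,X_\Lambda)$ good if $\zeta_i\le2\alpha$ and $\sum_{j\in\Lambda}A_{ij}\le C_1\alpha$ for all $i$, where $C_1$ is twice a bound for the row sums of $A$. By \eqref{eq:pin-tail} and the inequalities of Markov and Hoeffding, this fails with probability at most $CNe^{-c/\eps_*}$. Condition on a good value. Then $|\Lambda|\le C_1\alpha N+1$. The conditional law maximizes $\E\cH+\Ent$ among laws with the prescribed values on $\Lambda$.

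\proofstep{1. Most coordinates are near $p$.}
Compare with independent Bernoulli$(p)$ variables off $\Lambda$. By \eqref{eq:pin-energy}, $\Psi_p(m)\ge\Phi(p)-C(\alpha+\delta_1+\eps)$. By \eqref{eq:near-max}, at most $N/2$ sites have $|m_i-p|>\eta$.

\proofstep{2. Thinning.}
Put $u=p+\eta$ and $a_i=(m_i-u)_+$; this vanishes on $\Lambda$. Form $X'$ by keeping each occupied site independently with probability $\vartheta_i=\min\{1,u/m_i\}$. Off $\Lambda$, this channel maps the product measure with means $m$ to the one with means $m\wedge u$. Relative entropy decreases under a channel, so
\[
 \Ent_\cG(X')-\Ent_\cG(X)\ge\sum_i\{I(m_i)-I(m_i\wedge u)\}=\sum_i\{I(u+a_i)-I(u)\}.
\]
Also $\E[X_e-X_e'\mid\cG]=(1-\vartheta_e)\E[X_e\mid\cG]$ and $1-\vartheta_e\le C\sum_{i\in e}a_i$. Use \eqref{eq:pin-product} for sets disjoint from $\Lambda$, and $\sum_{j\in\Lambda}M_{ij}\le C_1\alpha$ for the others. This gives
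\[
 \E[H(X)-H(X')\mid\cG]\le H(m)-H(m\wedge u)+C\alpha\sum_ia_i .
\]
The mixed second derivatives of $H$ are nonnegative, so $H(m)-H(m\wedge u)\le H(m\vee u)-H(u\one)$. The single-site differences of $\cH-H-h_*S$ are at most $C(\delta_1+K)$. Maximality of the conditional law and \eqref{eq:young} therefore imply
\begin{equation}\label{eq:thin}
 0\ge\sum_i\{\Phi(u)-\Phi(u+a_i)\}+c\,\cE\bigl((a_i)_i\bigr)-C(\alpha+\delta_1+\eps+K)\sum_ia_i .
\end{equation}
Here $c,C$ do not depend on $\eta,K,\alpha$.

By Step 1, at least half of the $a_i$ vanish. Hence $\cE((a_i)_i)\ge\frac\gamma2\sum_ia_i^2$. For small $\eta$ we claim that
\[
 \Phi(u)-\Phi(u+z)+\tfrac12c\gamma z^2\ge c(\eta)z\qquad(0\le z\le1-u),
\]
with $c(\eta)>0$. Fix $z_0$ such that $\Phi'<0$ on $(p,p+2z_0]$, and take $\eta\le z_0$. For $z\le z_0$ the claim follows from the sign of $\Phi'$. For $z>z_0$ it follows from $\Phi(u)-\Phi(u+z)\ge\Phi(u)-\Phi(p)\ge-C\eta^2$. If $K,\alpha,\delta_1,\eps$ are small compared with $c(\eta)$, then \eqref{eq:thin} forces every $a_i$ to vanish.

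\proofstep{3. The lower bound.}
Take $u=p-\eta$ and $a_i=(u-m_i)_+$. Occupy each vacant site with probability $a_i/(1-m_i)$. The expected change of $X_e$ is a multilinear polynomial in $X$ with absolute coefficient sum at most $C\sum_{i\in e}a_i$, so \eqref{eq:pin-product} applies as before. Now use $H(m\vee u)-H(m)\ge H(u\one)-H(m\wedge u)$. We obtain \eqref{eq:thin} with $\Phi(u-a_i)$ in place of $\Phi(u+a_i)$, and again every $a_i$ vanishes.

\proofstep{4. Conclusion.}
On the good event, every $i\notin\Lambda$ has $|\hat y_i-p|\le\eta+2\alpha$. Take $3\alpha\le\eta$ and use \eqref{eq:pin-tail} with $\zeta=\alpha$. The event $i\notin\Lambda$ has probability at least $1/2$ and is independent of $X$. This proves \eqref{eq:droplet}.
\end{proof}

\section{The sweep dynamics and its tangent flow}\label{sec:sweep}
\subsection{Updates and a Gronwall bound}
Fix $\eta,K$ as in Proposition~\ref{prop:droplet}, with $\eta$ so small that $(u-p)\Phi'(u)<0$ for $0<|u-p|\le3\eta$. Under (U), put $\varphi=\sigma$. Otherwise choose a smooth $\varphi:\R\to(p-3\eta,p+3\eta)$ with $\varphi'>0$, lying between $p$ and $\sigma$, and equal to $\sigma$ where $|\sigma-p|\le2\eta$. In both cases
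\begin{equation}\label{eq:attract}
 (u-p)\{\varphi(h_*+B'(u))-u\}<0\qquad(u\in[0,1],\ u\ne p).
\end{equation}
Put $\pi_i=\pi_i^\theta=\varphi(L_i)$. These functions are bounded away from $0$ and $1$, and $|\partial_j\pi_i|\le CA_{ij}$.

We update the sites cyclically in a fixed order. Step $n$ updates the site $i_n$, and a \emph{sweep} consists of $N$ steps. The chain $X(n)$ replaces coordinate $i=i_n$ by a Bernoulli variable with mean $\pi_i(X(n-1))$. The mean-field iteration $m(n)$ replaces it by $\pi_i(m(n-1))$. The sweep chain has a unique stationary law $\tilde\mu_\theta$, and $\tilde\mu_\theta=\mu_\theta$ under (U).

Let $C_0$ be a large constant depending only on the data fixed so far. Color $V$ with a bounded number of colors, minimizing the total $A$-weight of monochromatic pairs. By minimality, with enough colors,
\begin{equation}\label{eq:color}
 C_0\sum_{j\text{ of the same color as }i}A_{ij}\le\tfrac12\qquad(i\in V).
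\end{equation}
We order the sites one color after another. Below, $T$ is a fixed number of sweeps. The letter $D$ denotes a deterministic nonnegative matrix with row and column sums at most $C_T$; it may change between occurrences. Powers and absolute values of vectors, and inequalities between them, are entrywise.

\begin{lemma}\label{lem:gronwall}
Suppose that $f$ and $y(n)$ are nonnegative vectors, that step $n$ changes only coordinate $i_n$ of $y$, and that
\[
 y_{i_n}(n)\le C_0\bigl(Ay(n-1)\bigr)_{i_n}+f_{i_n}.
\]
Then $y(n)\le D(y(n')+f)$ for $n'\le n\le n'+2TN$, with $D$ independent of $n,n',y,f$.
\end{lemma}
\begin{proof}
Consider the updates of one color, and let $A'$ be the restriction of $A$ to that color. Let $y^-$ be the vector before these updates and $y^+$ the vector of new values. Then $y^+\le C_0A'y^++C_0Ay^-+f$. By \eqref{eq:color}, $(\mathrm{Id}-C_0A')^{-1}$ is nonnegative with row and column sums at most $2$. All intermediate vectors are at most $y^-+y^+$. Iterate over the boundedly many color classes.
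\end{proof}

\subsection{Contraction of the mean-field iteration}
Write $\|v\|_q=(N^{-1}\sum_i|v_i|^q)^{1/q}$, and use the same symbol for the operator norm. By the Schur test, $\|D\|_q\le C_T$.

\begin{proposition}\label{prop:contract}
Fix $q_1\ge2$. There is $T$ such that, for sufficiently small $\delta_1$ and $\eps$, the map $\Gamma$ given by $T$ mean-field sweeps satisfies
\[
 \|\Gamma'(m)\|_q\le\tfrac14\qquad(m\in[0,1]^V,\ \theta\in\Theta,\ 2\le q\le q_1).
\]
\end{proposition}
\begin{proof}
\proofstep{1. Entrance into a neighborhood of $p$.}
We show that for each $\xi>0$ there is $T_0$ such that, for small $\delta_1,\eps$,
\begin{equation}\label{eq:entrance}
 \|m(n)-p\one\|_\infty\le\xi\qquad(n\ge T_0N),
\end{equation}
whatever the starting point. If $\max m\le u$, then $L_i(m)\le h_*+B'(u)+K(p-\bar m)+C(\delta_1+\eps)$. By \eqref{eq:attract}, there is $y(\xi)>0$ such that $\varphi(h_*+B'(u)+y(\xi))\le u-c$ on $[p+\xi,1]$. The analogous statements hold below $p$. Thus, for some $T(\xi)$:
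\begin{itemize}
\item[$(*)$] If $\bar m\ge p-y(\xi)/2$ throughout a time interval, then $\max m\le p+\xi$ on that interval after its first $T(\xi)$ sweeps. If $\bar m\le p+y(\xi)/2$ throughout, then likewise $\min m\ge p-\xi$.
\end{itemize}

Let $\tilde I'=\varphi^{-1}$ and $\mathcal F(m)=\cH(m)-\sum_i\tilde I(m_i)$. After one sweep, all coordinates lie in a compact interval on which $\tilde I$ is smooth and strongly convex. Each later step maximizes $\mathcal F$ in one coordinate, and increases it by at least $c$ times the squared increment. Also $|\mathcal F|\le CN$.

Given $\xi_1>0$, put $\xi_2=\min\{\xi_1,y(\xi_1)/4\}$ and $T'=\max\{T(\xi_1),T(\xi_2)\}$. Among the next $n_0$ intervals of $T'$ sweeps, one has squared increments summing to at most $CN/n_0$. On it, $\bar m$ varies by at most $C\sqrt{T'/n_0}$. Choose $n_0$ so that this is at most $\min\{y(\xi_1),y(\xi_2)\}/4$. Suppose that $\bar m\ge p$ at the end of this interval; the other case is symmetric. By $(*)$, $\max m\le p+\xi_2$ at the end. Hence $\bar m\le p+y(\xi_1)/2$ throughout, and $(*)$ gives $\min m\ge p-\xi_1$ at the end.

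Put $\tilde\Phi(u)=h_*u+B(u)-\tilde I(u)$, which has $p$ as its only maximizer by \eqref{eq:attract}. The extended penalty term in $\cH$ is nonpositive. Monotonicity of $\mathcal F$ and the arithmetic--geometric mean inequality give, at all later times,
\[
 \tilde\Phi(p)-C(\xi_1+\delta_1+\eps)\le\mathcal F(m)/N\le N^{-1}\sum_i\tilde\Phi(m_i)+C(\delta_1+\eps).
\]
For small $\xi_1,\delta_1,\eps$ this forces $|\bar m-p|\le y(\xi)/2$ forever. A last application of $(*)$ proves \eqref{eq:entrance}.

\proofstep{2. The linearized sweep.}
Put $H''_{ij}=\partial_i\partial_jH(p\one)\ge p^{r-2}M_{ij}$ and $d_i=\sum_jH''_{ij}=B''(p)+O(\eps)$. Since $\Phi''(p)\le0$, the number $\lambda_0=p(1-p)B''(p)$ lies in $(0,1]$. Let $\mathsf G$ be one sweep of the linear updates
\begin{equation}\label{eq:GS}
 v_i\leftarrow\frac{\lambda_0}{d_i}\sum_{j\ne i}(H''_{ij}-K/N)v_j .
\end{equation}
This is the Gauss--Seidel iteration for the symmetric matrix $Q$ with $Q_{ii}=d_i/\lambda_0$ and $Q_{ij}=K/N-H''_{ij}$. By (E)(iii),
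\[
 v^{\mathsf T}Qv\ge p^{r-2}\cE(v)+KN\bar v^2-\frac KN\sum_iv_i^2\ge c\sum_iv_i^2 .
\]
With $w=\mathsf Gv-v$, a sweep decreases this form by $\sum_iQ_{ii}w_i^2$, and $(Qv)_i=-\sum_{j\le i}Q_{ij}w_j$ in the sweep order. The absolute row sums of $Q$ are bounded, so $\|v\|_2\le C\|w\|_2$. Hence $\|\mathsf G^n\|_2\le Ce^{-cn}$.

Let $\mathsf G_0$ be the same sweep with $K=0$. Then $\|\mathsf G_0\|_\infty\le1$. The two update rules differ by at most a constant times the average of $|v_j|$. Lemma~\ref{lem:gronwall} therefore gives $\|(\mathsf G-\mathsf G_0)v\|_\infty\le C\|v\|_2$. From
$\mathsf G^n=\mathsf G_0^n+\sum_{k<n}\mathsf G_0^{n-1-k}(\mathsf G-\mathsf G_0)\mathsf G^k$
we obtain $\sup_n\|\mathsf G^n\|_\infty\le C$. By the Riesz--Thorin theorem, there is $T_1$ with $\|\mathsf G^{T_1}\|_q\le1/4$ for $2\le q\le q_1$.

\proofstep{3. Conclusion.}
If $\|m-p\one\|_\infty\le\xi$, then $\partial_j\pi_i(m)$ differs from the coefficient in \eqref{eq:GS} by at most $C(\xi+\delta_1+\eps)A_{ij}$. By Lemma~\ref{lem:gronwall}, for small $\xi,\delta_1,\eps$, the Jacobian of $T_1$ sweeps spent in this neighborhood has norm at most $1/2$. Fix such a $\xi$ and take $T_0$ from Step 1. The Jacobian of the first $T_0$ sweeps has norm at most $C_{T_0}$. Take $T=T_0+kT_1$ with $2^{-k}C_{T_0}\le1/4$.
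\end{proof}

\subsection{The random tangent flow}
Let $x^E$ be $x$ with the coordinates in $E$ flipped. Write $\pi_i(1\mid x)=\pi_i(x)$ and $\pi_i(0\mid x)=1-\pi_i(x)$. At step $n$, put $i=i_n$ and $x=X(n-1)$, and define
\begin{equation}\label{eq:g}
 g(E)=\frac{\pi_i(X_i(n)\mid x^E)}{\pi_i(X_i(n)\mid x)}\qquad(i\notin E).
\end{equation}
Define a random matrix $U_n$ by
\[
 (U_nv)_j=g(\{j\})v_j\quad(j\ne i),\qquad (U_nv)_i=\sum_{j\ne i}\nabla_j\pi_i(x)v_j ,
\]
and put $U_{n',n}=U_n\cdots U_{n'+1}$. The factor $g(\{j\})$ has conditional mean one and differs from one by at most $CA_{ij}$. The product of these factors since the last update of $j$ is thus a martingale bounded by a constant. By Azuma's inequality, it is $1+O(\sqrt\eps)$ in every $L^q$. Applying Lemma~\ref{lem:gronwall} to the values of the coordinates at their last updates gives the pathwise bound
\begin{equation}\label{eq:dom}
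 |U_{n',n}|\le D\qquad(0\le n'\le n\le TN).
\end{equation}

\begin{lemma}\label{lem:approx}
Start $X$ and $m$ at the same $x\in\{0,1\}^V$, and fix $q\ge2$. Let $f$ be multilinear with $|\partial_jf|\le f_j$ on $[0,1]^V$. For $n\le2TN$,
\begin{gather}
 \|\pi_{i_n}(X(n-1))-m_{i_n}(n)\|_{L^q}\le C\sqrt\eps,\label{eq:approx-pi}\\
 \|f(X(n))-f(m(n))\|_{L^q}\le C\Bigl(\sum_jf_j^2\Bigr)^{1/2}+C\sqrt\eps\sum_jf_j.\label{eq:approx-f}
\end{gather}
For deterministic $v\in\R^V$ and every $j$,
\begin{equation}\label{eq:approx-U}
 \bigl\|\bigl(U_{0,TN}v-\Gamma'(x)v\bigr)_j\bigr\|_{L^q}\le C\sqrt\eps\,(Dv^2)_j^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $n_j\le n$ be the last update time of $j$, and put $y_j(n)=\|\pi_j(X(n_j-1))-m_j(n_j)\|_{L^q}$. Set $y_j(n)=0$ if $j$ has not been updated. Replace the coordinates of $m(n)$ by those of $X(n)$ in increasing order of $n_j$. The $j$th replacement changes $f$ by $X_j(n)-m_j(n)$ times a factor that is bounded by $f_j$ and known before step $n_j$. Split $X_j(n)-m_j(n)$ at $\pi_j(X(n_j-1))$. Azuma's inequality gives
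\[
 \|f(X(n))-f(m(n))\|_{L^q}\le C_q\Bigl(\sum_jf_j^2\Bigr)^{1/2}+\sum_jf_jy_j(n).
\]
Taking $f=L_i$ yields the hypothesis of Lemma~\ref{lem:gronwall} with source $C_q\sqrt\eps$. This proves \eqref{eq:approx-pi} and \eqref{eq:approx-f}.

Let $v(n)=U_{0,n}v$, and let $w(n)$ be the image of $v$ under the Jacobian of $n$ mean-field steps. Then $w(n)$ is deterministic and $w(n)^2\le Dv^2$. Consider a step updating $i$, and omit the time argument. We have $\nabla_j\pi_i(X)=\varphi'(L_i(X))\partial_jL_i(X)+O(A_{ij}^2)$. Apply \eqref{eq:approx-f} to $L_i$ and to $f=\sum_jw_j\partial_jL_i$. For the latter, put $M_{ijk}=\sum_{e\supseteq\{i,j,k\}}J_e$ for distinct $i,j,k$, and zero otherwise. We may take $f_k=C\sum_jM_{ijk}|w_j|$, and Cauchy--Schwarz gives
\[
 \sum_kf_k\le C(Aw^2)_i^{1/2},\qquad
 \sum_kf_k^2\le C\sum_kM_{ik}\sum_jM_{ijk}w_j^2\le C\eps(Aw^2)_i .
\]
Consequently
\[
 \Bigl\|\sum_j\{\nabla_j\pi_i(X)-\partial_j\pi_i(m)\}w_j\Bigr\|_{L^q}\le C\sqrt\eps\,(Aw^2)_i^{1/2}.
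\]
Now let $z_j(n)$ be the $L^q$ norm of $v_j-w_j$ just after the last update of $j$, or zero before the first. The martingale bound preceding \eqref{eq:dom} gives $\|v_j(n)-w_j(n)\|_{L^q}\le Cz_j(n)+C_q\sqrt\eps\,|w_j(n)|$, where the first constant does not depend on $q$ or $T$. Thus $z$ satisfies Lemma~\ref{lem:gronwall} with source $C\sqrt\eps\,(Dv^2)^{1/2}$. Cauchy--Schwarz gives \eqref{eq:approx-U}.
\end{proof}

\section{Uniform bounds for parameter derivatives}\label{sec:response}
\subsection{A representation along one trajectory}
Fix an order $\ell'$, a point $\theta\in\Theta$ and a unit direction $\theta'\in\R^2$. We work with polynomials in $s$ modulo $s^{\ell'+1}$, and write $\pi_i^s$ for the Taylor polynomial of $\pi_i^{\theta+s\theta'}$. The chain is always run at $\theta$.

A \emph{jet} is a family $a=(a_E)_{E\subseteq V}$ of such polynomials, with $a_\varnothing=1$ and $a_E$ divisible by $s^{|E|}$. Put $\langle x,a;f\rangle=\sum_Ea_E\nabla_Ef(x)$. When the chain updates $i$ from the state $x$, we update the jet as follows. For $i\notin E$, with $g$ from \eqref{eq:g},
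\begin{equation}\label{eq:jet}
 \begin{aligned}
 a'_E&=g(E)a_E,\\
 a'_{E\cup i}&=\sum_{P\cap(E\cup i)=\varnothing}\bigl\{\nabla_P\pi_i^s(x^E)-\one_{\{P=\varnothing\}}\pi_i(x^E)\bigr\}a_{E\cup P}.
 \end{aligned}
\end{equation}
The result is again a jet.

\begin{lemma}\label{lem:jet}
Let $f_n(x)$ be the Taylor polynomial in $s$ of $\E_x^{\theta+s\theta'}f(X(n))$. Then
\[
 \E\langle X(n),a(n);f\rangle=\langle X(0),a(0);f_n\rangle .
\]
\end{lemma}
\begin{proof}
By induction it suffices to treat one step. Its transition operator sends $f$ to $f|_{x_i=0}+\pi_i^s\nabla_if$, which does not depend on $x_i$. The discrete product rule is
\[
 \nabla_{E'}(f_1f_2)(x)=\sum_{E\subseteq E'}\nabla_{E'\setminus E}f_1(x^E)\,\nabla_Ef_2(x).
\]
Thus the right side equals
\[
 \sum_{E\not\ni i}a_E\nabla_Ef|_{x_i=0}
 +\sum_{E\not\ni i}\ \sum_{P\cap(E\cup i)=\varnothing}a_{E\cup P}\nabla_P\pi_i^s(x^E)\nabla_{E\cup i}f(x).
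\]
On the left, the first line of \eqref{eq:jet} contributes
$\sum_{E\not\ni i}a_E\{\nabla_Ef|_{x_i=0}+\pi_i(x^E)\nabla_{E\cup i}f(x)\}$.
The second line supplies the remaining terms, since $\nabla_{E\cup i}f$ does not depend on $x_i$.
\end{proof}

\subsection{Logarithmic coordinates}
In commuting variables with $z_j^2=0$, define $\kappa$ by
\[
 \sum_Ea_Ez^E=\exp\Bigl(\sum_{E\ne\varnothing}\kappa_Ez^E\Bigr).
\]
Thus $a_E$ is the sum, over partitions of $E$, of the products of $\kappa$ over the blocks, and $s^{|E|}$ divides $\kappa_E$. Let $\kappa^{(d)}$ be the coefficient of $s^d$. We regard it as an array of symmetric tensors on $V^l$, $1\le l\le\ell'$, that vanish on tuples with a repeated entry. For a matrix $U$, let $U^\otimes$ act as $U^{\otimes l}$ on the tensor of order $l$.

A \emph{local kernel} is a family $W_i(R)\ge0$, indexed by $i\in V$ and sets $R\not\ni i$ of bounded size, such that
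\begin{equation}\label{eq:kernel}
 W_i(\varnothing)\le C,\qquad \sum_{R\ni j}W_i(R)\le CA_{ij},\qquad
 \sum_iW_i(R)\le C\eps\quad(|R|\ge2).
\end{equation}
In particular $\sum_RW_i(R)\le C$. If $W,W'$ are local kernels, so is $\sum_{R_1\cup R_2=R}W_i(R_1)W_i'(R_2)$. For the last condition, fix distinct $j,k\in R$. Either both lie in one $R_b$, or we use $\sum_iA_{ij}A_{ik}\le C\eps$. By (E), the family $\sum_{e\supseteq R\cup i}J_e+N^{-1}\one_{\{|R|\le1\}}$ is a local kernel, and it bounds $|\partial_RL_i|$ up to a constant for $R\ne\varnothing$. By the chain rule, all coefficients of $\nabla_R\pi_i^s$ with $|R|\le\ell'$ are bounded by one deterministic local kernel.

Call $(i,R,E_1,\dots,E_m)$ \emph{admissible for} $E$ if all the sets have size at most $\ell'$, each $E_b$ meets $R$, the set $E$ meets $R\cup i$, and
\[
 R\subseteq\textstyle\bigcup_bE_b\subseteq E\cup R,\qquad E\subseteq\{i\}\cup\bigcup_bE_b .
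\]
For $m=0$ this means $R=\varnothing$ and $E=\{i\}$. For a nonnegative function $\tau$ of sets, define
\[
 \Xi^{m,i}_E(\tau)=\sum_{\substack{(R,E_1,\dots,E_m):\\(i,R,E_1,\dots,E_m)\text{ admissible for }E}}W_i(R)\prod_{b=1}^m\tau_{E_b},
 \qquad \Xi^m=\sum_i\Xi^{m,i}.
\]
Let $\hat\Xi^i$ and $\hat\Xi$ be the parts of $\Xi^{1,i}$ and $\Xi^1$ with $|R|\ge2$.

\begin{lemma}\label{lem:structure}
There is a local kernel $W$ with the following property. At step $n$, with $i=i_n$ and $1\le d\le\ell'$, the entry of $\kappa^{(d)}(n)-U_n^\otimes\kappa^{(d)}(n-1)$ at a tuple with underlying set $E$ has absolute value at most
\[
 \hat\Xi^i_E\bigl(|\kappa^{(d)}(n-1)|\bigr)+\sum_{m=0}^{\ell'}\Xi_E^{m,i}\Bigl(\sum_{d'<d}|\kappa^{(d')}(n-1)|\Bigr).
\]
\end{lemma}
\begin{proof}
All sets in this proof, other than output sets, avoid $i$. Expand the multipliers in \eqref{eq:jet} as
\[
 g(E)=1+\sum_{\varnothing\ne P'\subseteq E}g_{P'},\qquad
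 \nabla_P\pi_i^s(x^E)-\one_{\{P=\varnothing\}}\pi_i(x^E)=\sum_{P'\subseteq E}h_{P,P'} .
\]
The coefficients $g_{P'}$ and $h_{P,P'}$ are mixed differences, so they are bounded by a local kernel at $P'$ and $P\cup P'$, respectively. Also $s$ divides $h_{\varnothing,P'}$. Put $\mathcal A=\sum_{E\not\ni i}a_Ez^E$. For disjoint $P,P'$, set
\[
 Y_{P,P'}=\mathcal A^{-1}\sum_{E\supseteq P',\,E\cap P=\varnothing}a_{E\cup P}z^E,\qquad
 Y=\sum_{P'\ne\varnothing}g_{P'}Y_{\varnothing,P'},\qquad Y'=\sum_{P,P'}h_{P,P'}Y_{P,P'} .
\]
The new generating function is $\mathcal A(1+Y+z_iY')$. Its logarithm is
\begin{equation}\label{eq:log}
 \log\mathcal A+\log(1+Y)+z_iY'(1+Y)^{-1}.
\end{equation}
Put $R_0=P\cup P'$. In a partition of $E\cup P$, separate the blocks meeting $R_0$ from the rest. This gives
\[
 Y_{P,P'}=\Bigl(\sum\prod_b\kappa_{E_b}z^{E_b\setminus P}\Bigr)
 \exp\Bigl(-\sum_{E'\cap R_0\ne\varnothing}\kappa_{E'}z^{E'}\Bigr).
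\]
The first sum runs over families of disjoint sets that each meet $R_0$ and together cover it.

Expand the last two terms of \eqref{eq:log}. Since $s$ divides $Y$ and $Y'$, boundedly many factors occur. A contribution to $z^E$ is a product of coefficients $g,h$, whose index sets have union $R$, times $\kappa_{E_1}\cdots\kappa_{E_m}$. The last display shows that $(i,R,E_1,\dots,E_m)$ is admissible for $E$. Indeed, if $i\notin E$, then some nonempty $P'$ lies in $E\cap R$. The products of coefficients are bounded by a local kernel.

At order $s^d$, the terms containing $\kappa^{(d)}$ are linear in $\kappa$. They are given by \eqref{eq:jet} with $\pi_i^s$ replaced by $\pi_i$ and $a$ by $\kappa^{(d)}$. All other terms contain only lower orders. The linear terms with $|R|\le1$ are
\[
 \Bigl(1+\sum_{j\in E}g_{\{j\}}\Bigr)\kappa_E^{(d)}\quad\text{at }E,\qquad
 \sum_{j\notin E\cup i}\nabla_j\pi_i(x)\kappa^{(d)}_{E\cup j}\quad\text{at }E\cup i .
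\]
On the other hand, at a tuple consisting of $E$ and $k\ge0$ copies of $i$, the entry of $U_n^\otimes\kappa^{(d)}$ is
\[
 \prod_{j\in E}(1+g_{\{j\}})\sum_{j_1,\dots,j_k}\ \prod_{b=1}^k\nabla_{j_b}\pi_i(x)\,\kappa^{(d)}_{E\cup\{j_1,\dots,j_k\}},
\]
where the $j_b$ are distinct and outside $E\cup i$. The entry vanishes if a site other than $i$ is repeated. This expression has the same terms with $|R|\le1$, and its other terms are admissible with $m=1$ and $|R|\ge2$.
\end{proof}

\subsection{Norm estimates}
For an array $\tau$ of symmetric tensors, put
\[
 \rho_j(\tau)=\sum_{l\le\ell'}\sum_{j_2,\dots,j_l}\tau(j,j_2,\dots,j_l)^2,\qquad
 \tn\tau_q=\|\rho(\tau)^{1/2}\|_q .
\]
Each set underlies boundedly many tuples. Thus, for a function of sets, $\rho_j$ is comparable to $\sum_{E\ni j}\tau_E^2$. By Cauchy--Schwarz, $\rho(D^\otimes\tau)\le CD\rho(\tau)$, and so
\begin{equation}\label{eq:D-tensor}
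 \tn{D^\otimes\tau}_q\le C\tn\tau_q .
\end{equation}

\begin{lemma}\label{lem:diagram}
For $q>2$ there is $q'\ge q$, depending only on $q$ and $\ell'$, such that for $0\le m\le\ell'$,
\[
 \tn{\Xi^m(\tau)}_q\le C\tn\tau_{q'}^m,\qquad \tn{\hat\Xi(\tau)}_q\le C\eps^{1/q}\tn\tau_q .
\]
\end{lemma}
\begin{proof}
The case $m=0$ is immediate. Put $b=q/2$, let $b'$ be its conjugate exponent, and write $\rho=\rho(\tau)$. For a vector $f$, write $f(E)=\sum_{j\in E}f_j$. By duality, it suffices to bound $N^{-1}\sum_Ef(E)(\Xi_E^m)^2$ for $f\ge0$ with $\|f\|_{b'}=1$.

For fixed $E$, the total weight $W_i(R)$ of the admissible families is bounded, by \eqref{eq:kernel}. Each family is admissible for boundedly many $E$. Cauchy--Schwarz therefore gives
\begin{equation}\label{eq:CS}
 \sum_Ef(E)(\Xi_E^m)^2\le C\sum_{i,R}W_i(R)\sum_{E_1,\dots,E_m}\{f_i+f(E_1)\}\prod_{k=1}^m\tau_{E_k}^2,
\end{equation}
where every $E_k$ meets $R$. The terms containing $f_i$ sum to at most
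\[
 C\sum_if_i\sum_RW_i(R)\rho(R)^m\le C\sum_if_i(A\rho^m)_i\le CN\|\rho\|_{mb}^m .
\]
For the others, put $k_j=\sum_i\sum_{R\ni j}W_i(R)\rho(R)^{m-1}$. The matrix with entries $\sum_i\sum_{R\ni j,j'}W_i(R)$ is symmetric with bounded row sums. Hence every norm $\|k\|_{b''}$ is at most $C\|\rho^{m-1}\|_{b''}$. Choose $a\in(1,b')$ with conjugate $a'$. H\"older's inequality with weights $\tau_E^2$ bounds these terms by
\[
 C\sum_Ef(E)k(E)\tau_E^2\le C\Bigl(\sum_jf_j^a\rho_j\Bigr)^{1/a}\Bigl(\sum_jk_j^{a'}\rho_j\Bigr)^{1/a'}\le CN\|\rho\|_{b''}^m,
\]
for a sufficiently large $b''$ depending only on $b$ and $m$. This proves the first estimate.

For $\hat\Xi$, the sum in \eqref{eq:CS} is restricted to $R\subseteq E_1$ with $|R|\ge2$. By \eqref{eq:kernel}, the terms containing $f(E_1)$ contribute at most $C\eps\sum_jf_j\rho_j$. For $j\in R$, H\"older's inequality and \eqref{eq:kernel} give
\[
 \sum_iW_i(R)f_i\le C\eps^{1/b}(Af^{b'})_j^{1/b'} .
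\]
The vector $(Af^{b'})^{1/b'}$ has bounded $b'$-norm. The total is thus at most $CN\eps^{1/b}\|\rho\|_b$, which proves the second estimate.
\end{proof}

\begin{lemma}\label{lem:tensor}
Take $T$ from Proposition~\ref{prop:contract} and $2\le q\le q_1$. For small $\eps$, every starting state and every deterministic array $\tau$,
\[
 \bigl(\E\tn{U_{0,TN}^\otimes\tau}_q^q\bigr)^{1/q}\le\tfrac12\tn\tau_q .
\]
\end{lemma}
\begin{proof}
Write $U=U_{0,TN}$ and $\bar U=\Gamma'(X(0))$. Regard $\tau$ as a function of its first index with values in a Hilbert space. A real operator on $L^q$ has the same norm on Hilbert-valued $L^q$, by the Marcinkiewicz--Zygmund theorem. On the other indices, $\bar U$ acts as a contraction of that Hilbert space. Hence $\tn{\bar U^\otimes\tau}_q\le\frac14\tn\tau_q$.

Next,
\[
 U^{\otimes l}-\bar U^{\otimes l}=\sum_{k=1}^lU^{\otimes(k-1)}\otimes(U-\bar U)\otimes\bar U^{\otimes(l-k)} .
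\]
In each summand, apply the deterministic factors first. Then use \eqref{eq:approx-U} for $U-\bar U$, and \eqref{eq:dom} for the remaining factors. Each entry of $(U^\otimes-\bar U^\otimes)\tau$ has $L^q$ norm at most the corresponding entry of $C\sqrt\eps\,(D^\otimes\tau^2)^{1/2}$. By Minkowski's inequality, $\rho_j$ of this difference has $L^{q/2}$ norm at most $C\eps(D\rho(\tau))_j$. The difference therefore contributes at most $C\sqrt\eps\,\tn\tau_q$.
\end{proof}

\subsection{The stationary response}
Put $\fm(\theta)=\tilde\mu_\theta(S)/N$ and $\fe(\theta)=\tilde\mu_\theta(H)/N$. Since $\Phi''(p)-K<0$, the equation
\begin{equation}\label{eq:utheta}
 h_*+t+\beta B'(u)-I'(u)-K(u-p)=0
\end{equation}
has a smooth solution $u_\theta$ near $p$, with $c\le\partial_tu_\theta\le2/K$ for small $\delta_1$.

\begin{theorem}\label{thm:response}
Fix $\ell_*\ge1$. There are $\delta_1,\eps_0,C>0$ such that, under \textup{(E)} with $\eps\le\eps_0$ and either \textup{(U)} or \textup{(L)},
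\begin{gather}
 \|\fm-u_\theta\|_{C^{\ell_*}(\Theta)}+\|\fe-B(u_\theta)\|_{C^{\ell_*}(\Theta)}\le C\eps^{1/4},\label{eq:response}\\
 |\mu_\theta(S)/N-\fm(\theta)|+|\mu_\theta(H)/N-\fe(\theta)|\le N^{-\ell_*}\qquad(\theta\in\Theta).\label{eq:compare}
\end{gather}
\end{theorem}
\begin{proof}
\proofstep{1. Bounds for the derivatives.}
Take $\ell'=2\ell_*+1$ and $q_{\ell'}=2r$. Going downward, put $q_{d-1}=\ell'q_d'$, with $q_d'$ from Lemma~\ref{lem:diagram}. Choose $T$ from Proposition~\ref{prop:contract} for $q_1$. Start the chain anywhere, with $a_E=0$ for $E\ne\varnothing$, and divide time into blocks of $T$ sweeps. Let $\kappa^{(d)}_{[k]}$ be the array at the start of block $k$. Let $\kappa^{(d)*}_{[k]}$ be the entrywise maximum of its absolute value over that block. We prove by induction on $d$ that
\begin{equation}\label{eq:induction}
 \sup_k\E\tn{\kappa^{(d)*}_{[k]}}_{q_d}^{q_d}\le C .
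\end{equation}
Write $q=q_d$ and $Z_k=1+\tn{\sum_{d'<d}\kappa^{(d')*}_{[k]}}_{q'}^{\ell'}$. By the induction hypothesis, $\sup_k\E Z_k^q\le C$; for $d=1$, $Z_k=1$.

Iterate Lemma~\ref{lem:structure} through block $k$. At each time, $\kappa^{(d)}$ is the image of $\kappa^{(d)}_{[k]}$ under the tangent flow, plus a sum of transported errors. Each site is updated $T$ times. By \eqref{eq:dom}, \eqref{eq:D-tensor} and Lemma~\ref{lem:diagram}, the errors are dominated throughout the block by one array of norm at most
\[
 C\eps^{1/q}\tn{\kappa^{(d)*}_{[k]}}_q+CZ_k .
\]
For small $\eps$ the first term can be absorbed, and
\begin{equation}\label{eq:sup}
 \tn{\kappa^{(d)*}_{[k]}}_q\le C\tn{\kappa^{(d)}_{[k]}}_q+CZ_k .
\end{equation}
Apply Lemma~\ref{lem:tensor} conditionally on the past at the start of the block. This yields
\[
 \bigl(\E\tn{\kappa^{(d)}_{[k+1]}}_q^q\bigr)^{1/q}\le(\tfrac12+C\eps^{1/q})\bigl(\E\tn{\kappa^{(d)}_{[k]}}_q^q\bigr)^{1/q}+C .
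\]
Together with \eqref{eq:sup}, this proves \eqref{eq:induction}.

For $f\in\{S,H\}$, we have $\nabla_Ef=0$ when $|E|>r$, and $\sum_{E\ni j}|\nabla_Ef|\le C$. For $1\le|E|\le r$, every coefficient of $a_E$ is at most $C\sum_{j\in E}\{1+\sum_d\rho_j(\kappa^{(d)})\}^{r/2}$ in absolute value. By Lemma~\ref{lem:jet} and \eqref{eq:induction}, the directional derivatives of $N^{-1}\E_x^\theta f(X(kTN))$ of order at most $\ell'$ are bounded uniformly in $k,\theta,\theta'$. Polarization bounds the partial derivatives. Letting $k\to\infty$ gives
\begin{equation}\label{eq:bounded}
 \|\fm\|_{C^{2\ell_*}}+\|\fe\|_{C^{2\ell_*}}\le C .
\end{equation}

\proofstep{2. Comparison with mean-field values.}
Let $X(0)\sim\tilde\mu_\theta$ and put $\varrho^2=\E\|\Gamma(X(0))-u_\theta\one\|_2^2$. Consider the probabilities used in sweep number $2T$. By \eqref{eq:approx-pi}, applied from times $0$ and $TN$, they are within $C\sqrt\eps$ in $L^2$ of the coordinates of both $\Gamma(\Gamma(X(0)))$ and $\Gamma(X(TN))$. Also $\pi_i(u_\theta\one)=u_\theta+O(\eps)$, so Lemma~\ref{lem:gronwall} gives $\|\Gamma(u_\theta\one)-u_\theta\one\|_\infty\le C\eps$. Stationarity and Proposition~\ref{prop:contract} now give $\varrho\le C\sqrt\eps+\varrho/4$. By \eqref{eq:approx-f},
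\begin{equation}\label{eq:C0}
 |\fm-u_\theta|+|\fe-B(u_\theta)|\le C\sqrt\eps .
\end{equation}
The interpolation inequality $\|f\|_{C^{\ell_*}}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2\ell_*}}^{1/2}$ on $\Theta$ and \eqref{eq:bounded} prove \eqref{eq:response}.

\proofstep{3. Removal of the truncation.}
Under (U), $\tilde\mu_\theta=\mu_\theta$, so assume (L). Use Lemma~\ref{lem:jet} modulo $s^2$, with $\theta'=0$ and initial jet $a_{\{j\}}=s$. It gives $\nabla_j\E_xf(X(n))=\E\sum_k(U_{0,n})_{kj}\nabla_kf(X(n))$. By Lemma~\ref{lem:tensor} for vectors with $q=2$, the oscillation of $x\mapsto\E_xf(X(kTN))$ is at most $CN^{3/2}2^{-k}$ for $f\in\{S,H\}$. Take $k=N$ and start from $\mu_\theta$. Couple our chain with the stationary chain that uses $\sigma$ in place of $\varphi$. They agree until a step at which $|y_i-p|>2\eta$. By \eqref{eq:droplet}, this has probability at most $CTN^3e^{-c/\eps_*}$. Since $\eps_*\le C\eps_0/\log N$, a small $\eps_0$ gives \eqref{eq:compare}.
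\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{The probability at the mean}
The first lemma uses a representation of Edwards--Sokal type~\cite{ES}.

\begin{lemma}\label{lem:char}
For $\theta\in\Theta$ and $|y|\le\pi$, we have $|\mu_\theta(e^{\mathrm iyS})|\le e^{-cNy^2}+e^{-cN}$.
\end{lemma}
\begin{proof}
Write $\cH=\mathrm{const}+h'S+\sum_{|e|\ge2}J'_ex_e$, where $|h'|\le C$ and $\sum_{e\ni i}|J_e'|\le C$. Given $X$, open each $e$ independently with probability $1-\exp\{\min(J'_e,0)-J_e'X_e\}\le|J'_e|$. A closed set then contributes to the joint weight a factor that does not depend on $x$. Hence, given the open sets and the values of $X$ on their union, the remaining $\omega$ coordinates are independent Bernoulli$(\sigma(h'))$ variables. The characteristic function is therefore at most $\E e^{-c\omega y^2}$ in modulus.

Given $X$, we have $\E\omega\ge e^{-C}N$. Each indicator changes $\omega$ by at most $r$, and the opening probabilities sum to at most $CN$. Freedman's inequality for the Doob martingale gives $\Pp(\omega\le e^{-C}N/2)\le e^{-cN}$.
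\end{proof}

\begin{proposition}\label{prop:point}
Take $\ell_*$ sufficiently large in Theorem~\ref{thm:response}. If $|t|\le\delta_1/2$ and $k=N\fm(\theta)$ is an integer, then
\[
 \mu_\theta(S=k)=\{2\pi N\,\partial_t\fm(\theta)\}^{-1/2}\{1+O(N^{-1})\}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:response}, $c\le\partial_t\fm\le3/K$ for small $\eps$, with $c$ independent of $\ell_*$. Put $\mathcal M(z)=\mu_\theta(e^{z(S-k)/\sqrt N})$ and $R^2=C_2\log N$. Choose $C_2$, independently of $\ell_*$, so that both $|\mathcal M(\mathrm iy)|$ and $e^{-\partial_t\fm\,y^2/2}$ have integral $O(N^{-1})$ over $R/2\le|y|\le\pi\sqrt N$. This is possible by Lemma~\ref{lem:char}. Define
\[
 P(z)=\sum_{d=2}^{\ell_*}N^{1-d/2}\,\partial_t^{d-1}\fm(\theta)\,\frac{z^d}{d!},\qquad
 f(z)=\mathcal M(z)e^{-P(z)}-1 .
\]
For real $|z|\le R$, \eqref{eq:compare} and Taylor's formula give
\[
 \log\mathcal M(z)=\int_0^{z/\sqrt N}\{\mu_{(\beta,t+s)}(S)-k\}\,ds=P(z)+O(N^{1-\ell_*/2}).
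\]
Thus $|f|\le N^{2-\ell_*/2}$ on $[-R,R]$. For complex $|z|\le R$, we have $|\mathcal M(z)|\le\mathcal M(\operatorname{Re}z)$ and $|P(z)|\le2R^2/K$. Hence $|f|\le N^{C_3}$ on this disc, with $C_3$ independent of $\ell_*$.

In a half-disc of radius $R$, the harmonic measure of the diameter seen from $\mathrm iy$ is $1-\frac4\pi\arctan(|y|/R)$. This exceeds $1/3$ for $|y|\le R/2$. Since $\log|f|$ is subharmonic,
\[
 |f(\mathrm iy)|\le N^{(2-\ell_*/2)/3+C_3}\le N^{-2}\qquad(|y|\le R/2)
\]
when $\ell_*$ is large. On this interval,
\[
 e^{P(\mathrm iy)}=e^{-\partial_t\fm\,y^2/2}\Bigl\{1-\frac{\mathrm i\,\partial_t^2\fm\,y^3}{6\sqrt N}+O\Bigl(\frac{y^4+y^6}N\Bigr)\Bigr\}.
\]
Insert these estimates in $\mu_\theta(S=k)=(2\pi\sqrt N)^{-1}\int_{|y|\le\pi\sqrt N}\mathcal M(\mathrm iy)\,dy$. The cubic term integrates to zero.
\end{proof}

\subsection{Proof of the local limit theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
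We construct $F$ near each $p\in\cP$ separately. Take $\ell_*\ge\ell+2$ large enough for Proposition~\ref{prop:point}. Put $\psi(\theta)=N^{-1}\log\sum_xe^{\cH(x)}$. Its partial derivatives are $\mu_\theta(H)/N$ and $\mu_\theta(S)/N$. Define
\begin{align*}
 \tilde\psi(\beta,t)&=\psi(1,0)+\int_1^\beta\fe(\beta',0)\,d\beta'+\int_0^t\fm(\beta,t')\,dt',\\
 \psi_0(\beta,t)&=\beta B(u_\theta)+(h_*+t)u_\theta-I(u_\theta)-\tfrac K2(u_\theta-p)^2 .
\end{align*}
By \eqref{eq:compare}, $|\psi-\tilde\psi|\le N^{-2}$. By \eqref{eq:utheta}, the partial derivatives of $\psi_0$ are $B(u_\theta)$ and $u_\theta$.

Testing with a product measure gives $\psi(1,0)\ge\Phi(p)-C\eps$. Conversely, the entropy of $\mu_\theta$ is at most $-NI(\mu_\theta(S)/N)$, so \eqref{eq:C0} and \eqref{eq:compare} give $\psi(1,0)\le\Phi(p)+C\sqrt\eps$. With \eqref{eq:response}, it follows that $\|\tilde\psi-\psi_0\|_{C^{\ell_*}}\le C\eps^{1/4}$.

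Let $t_0(\beta,u)$ be the value of $t$ that solves \eqref{eq:utheta}. Take $\delta$ so small that $|t_0|\le\delta_1/4$ for $|\beta-1|,|u-p|\le\delta$. Since $\partial_t\fm\ge c$, for small $\eps$ there is a unique $t=t(\beta,u)$ with $|t|\le\delta_1/2$ and $\fm(\beta,t)=u$. By \eqref{eq:response} and implicit differentiation, $\|t-t_0\|_{C^\ell}\le C\eps^{1/4}$. Set
\[
 F(\beta,u)=\tilde\psi(\beta,t)-(h_*+t)u+\frac K2(u-p)^2-\frac1{2N}\log\{2\pi\,\partial_t\fm(\beta,t)\},\qquad t=t(\beta,u).
\]
Replacing $(\tilde\psi,t)$ by $(\psi_0,t_0)$ and omitting the last term gives $\beta B(u)-I(u)$. This proves \eqref{eq:close}. For $u=k/N$,
\[
 \mu_\theta(S=k)=Z_\beta(k)\exp\bigl\{N\bigl[(h_*+t)u-\tfrac K2(u-p)^2-\psi(\theta)\bigr]\bigr\}.
\]
Proposition~\ref{prop:point} now gives \eqref{eq:canonical}. Proposition~\ref{prop:macro} gives \eqref{eq:macro}, and \eqref{eq:llt} follows.
\end{proof}

\subsection{Proofs of the corollaries}
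\begin{proof}[Proof of Corollary~\ref{cor:phases}]
By \eqref{eq:close}, on each interval $\Phi_N''\le-c$, and $\Phi_N'$ has opposite signs at the endpoints, bounded away from zero. Sum \eqref{eq:canonical} over the interval. Replacing the sum by an integral costs a relative error $O(N^{-1})$, by the trapezoidal rule. Laplace's method has the same relative error, since the cubic term integrates to zero. Equation~\eqref{eq:macro} controls the remaining values of $k$. The normal approximation follows by expanding $\Phi_N$ to second order in \eqref{eq:llt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Since $p$ is a maximizer, $\Phi'''(p)=0$. For $F_0=\beta B-I$, the map $(\beta,u)\mapsto(\partial_u^2F_0,\partial_u^3F_0)$ vanishes at $(1,p)$. Its Jacobian determinant there is $B''(p)\Phi^{(4)}(p)\ne0$. For small $\delta$ and then small $\eps$, \eqref{eq:close} and the inverse function theorem give $(\beta_c,p_c)$ and the stated estimates. On the whole domain, $\partial_u^4F\le-c$ and $\partial_\beta\partial_u^2F\ge c$.

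\proofstep{(i)} Taylor's formula gives
\[
 N\{\Phi_N(p_c+N^{-1/4}w)-\Phi_N(p_c)\}=bw+\frac{a\alpha_2w^2}2-\frac{\alpha_4w^4}{24}+O\bigl(N^{-1/4}(1+|w|^5)\bigr).
\]
The left side is at most $C_L-cw^4$ throughout the interval. The lattice spacing of $W$ is $N^{-3/4}$. By \eqref{eq:llt} and \eqref{eq:macro}, the distribution functions of $W$ and $Y$ differ at $w$ by at most $C_LN^{-1/4}e^{-cw^4}$, up to an error $e^{-cN}$ supported on $|w|\le N^{1/4}$. This proves all three bounds.

\proofstep{(ii)} The function $\partial_u^2F(\beta,\cdot)$ is strongly concave. Let $u(\beta)$ be its maximizer, which is interior, and let $\chi(\beta)$ be its maximum. Then $\chi(\beta_c)=0$ and $c\le\chi'\le C$. Thus $\Phi_N$ is strictly concave for $\beta<\beta_c$, its maximizer is interior, and
\[
 \lambda\ge c(\beta_c-\beta)+c\{p_N-u(\beta)\}^2,\qquad |\Phi_N'''(p_N)|\le C|p_N-u(\beta)|\le C\sqrt\lambda .
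\]
We may assume that $\tau=1/(\lambda\sqrt N)$ is small. Then
\[
 N\{\Phi_N(p_N+w/\sqrt{N\lambda})-\Phi_N(p_N)\}=-w^2/2+O(\tau|w|^3+\tau^2w^4).
\]
Use this for $|w|\le\tau^{-1/3}$, and use concavity beyond that range. The lattice spacing is $\sqrt{\lambda/N}\le C\tau$, so \eqref{eq:llt} gives the claim.

\proofstep{(iii)} Put $s=\beta-\beta_c$. Subtract from $F(\beta,\cdot)$ its tangent line at $u(\beta)$, substitute $u=u(\beta)+\sqrt s\,w$, and divide by $s^2$. On compact sets, the result is within $O(\sqrt s)$ in $C^2$ of
\[
 \frac{\chi(\beta)}{2s}w^2-\frac{|\partial_u^4F(\beta,u(\beta))|}{24}w^4 .
\]
Both coefficients are bounded above and below. The two nondegenerate maxima persist, and a change of $h$ by $O(s^2)$ makes their heights equal. Since $\Phi_N''$ is strictly concave, there is no third local maximum.
\end{proof}

\subsection{Verification of the examples}
\begin{proof}[Proof of Proposition~\ref{prop:examples}]
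(a) Symmetry and the identity $n^{d-v}(n)_v/d!=N\{1+O(1/n)\}$ give (E)(i). Two distinct $d$-sets cover at least $d+1$ vertices, so $M_{ij}\le C/n$. Choose two edges of one $F_a$, meeting in $s<d$ vertices. Then $M\ge cP_s$ entrywise, where $P_s$ moves to a uniform $d$-set meeting the current one in exactly $s$ vertices. In operator norm, $P_s$ is within $O(1/n)$ of the walk that keeps a uniform $s$-subset and extends it uniformly to a $d$-set. That walk on the Johnson scheme has second eigenvalue $s(n-d)/\{d(n-s)\}\le1-1/d$. This gives (E)(iii).

(b) Conditions (i) and (ii) are immediate. For (iii) we use the local-to-global argument for high-dimensional walks; see~\cite{KO}. For a vertex $w$, let $\bar v_w$ be the average of $v$ over the edges containing $w$. The gap in each link gives
\[
 \cE(v)=\frac{3b}\Delta\sum_w\ \sum_{\{w_1,w_2\}\in\operatorname{link}(w)}(v_{ww_1}-v_{ww_2})^2
 \ge cb\gamma_0\sum_w\sum_{i\ni w}(v_i-\bar v_w)^2 .
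\]
The last double sum is $2v^{\mathsf T}(\mathrm{Id}-P)v$, where $P$ moves from an edge to a uniform endpoint and then to a uniform edge containing it. The nonzero spectrum of $P$ is that of the lazy walk on the $1$-skeleton. Its gap is therefore at least $\gamma_0/2$.

(c) For $N>l$, every site has weighted degree $lb(N-1)/N$, and $M_{ij}=l(l-1)b/N$ for all $i\ne j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} A. Bernou and M. Duerinckx, \emph{Uniform-in-time estimates on corrections to mean field for interacting Brownian particles}, arXiv:2405.19306.
\bibitem{BDM} S. Bhattacharya, N. Deb and S. Mukherjee, \emph{Gibbs measures with multilinear forms}, arXiv:2307.14600.
\bibitem{BCM} A. Bianchi, F. Collet and E. Magnanini, \emph{Limit theorems for exponential random graphs}, Ann. Appl. Probab. 34 (2024).
\bibitem{CR} V. H. Can and A. R\"ollin, \emph{Mean-field spin models: fluctuation of the magnetization and maximum likelihood estimator}, arXiv:2312.07313.
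\bibitem{CD} S. Chatterjee and P. Diaconis, \emph{Estimating and understanding exponential random graph models}, Ann. Statist. 41 (2013).
\bibitem{CETT} M. Costeniuc, R. S. Ellis, H. Touchette and B. Turkington, \emph{The generalized canonical ensemble and its universal equivalence with the microcanonical ensemble}, J. Stat. Phys. 119 (2005).
\bibitem{DM} N. Deb and S. Mukherjee, \emph{Fluctuations in mean-field Ising models}, arXiv:2005.00710.
\bibitem{ES} R. G. Edwards and A. D. Sokal, \emph{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}, Phys. Rev. D 38 (1988).
\bibitem{FLSZ} X. Fang, S.-H. Liu, Q.-M. Shao and Y.-K. Zhao, \emph{Normal approximation for exponential random graphs}, arXiv:2404.01666.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex case}, J. Stat. Phys. 74 (1994).
\bibitem{JKR} V. Jain, F. Koehler and A. Risteski, \emph{Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective}, arXiv:1808.07226.
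\bibitem{KO} T. Kaufman and I. Oppenheim, \emph{High order random walks: beyond spectral gap}, Combinatorica 40 (2020).
\bibitem{KS} G. Kozma and W. Samotij, \emph{Lower tails via relative entropy}, arXiv:2104.04850.
\bibitem{LLL} H.-L. Liu, S.-H. Liu and D. Lu, \emph{Fluctuations of subgraph counts in exponential random graphs}, arXiv:2610.28078.
\bibitem{LSSX} S.-H. Liu, Q.-M. Shao, H. Shi and J.-Y. Xu, \emph{Critical fluctuations in the edge--triangle exponential random graph models}, arXiv:2610.41781.
\bibitem{LSV} A. Lubotzky, B. Samuels and U. Vishne, \emph{Explicit constructions of Ramanujan complexes of type $\tilde A_d$}, European J. Combin. 26 (2005).
\bibitem{MZ} J.-S. Miao and Y.-K. Zhao, \emph{Quantitative non-Gaussian and Gaussian approximation for exponential random graphs in the single-phase critical regime}, arXiv:2611.05318.
\bibitem{MW} Satyaki Mukherjee and V. Winstein, \emph{Approximate FKG inequalities for phase-bound spin systems, with applications to central limit theorems for exponential random graphs}, arXiv:2601.07169.
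\bibitem{MX} Sumit Mukherjee and Y. Xu, \emph{Statistics of the two star ERGM}, Bernoulli 29 (2023).
\bibitem{PS} K.-I. Prodromidis and A. Sly, \emph{Distribution of the magnetization of the critical Ising model on sparse random graphs}, arXiv:2603.28702.
\bibitem{RY} C. Radin and M. Yin, \emph{Phase transitions in exponential random graphs}, Ann. Appl. Probab. 23 (2013).
\bibitem{Win} V. Winstein, \emph{Quantitative central limit theorems for exponential random graphs}, arXiv:2507.10531.
\end{thebibliography}
\end{document}
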